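# One identity proves the Cicalese–Gargano–Vaccaro bounds on H(f(X))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Gargano and Vaccaro determined the largest entropy of an $m$-valued function of a random variable to within $0.0861$ bits, and the smallest entropy exactly. We give a short, self-contained proof that does not use majorization. Both bounds on the maximum follow term by term from one identity, at two values of a free parameter. The formula for the minimum follows from Gibbs' inequality. The identity also shows that the constant is optimal.

## 1. The theorem

Throughout, $\log$ is to base 2. Let $X$ take values in $\{1,\dots,n\}$ with probabilities $p_1\ge\dots\ge p_n\ge0$, and let $2\le m<n$. Write $\mathcal F_m$ for the set of surjections $f:\{1,\dots,n\}\to\{1,\dots,m\}$. The *cells* of $f$ are its fibres, and the *mass* of a cell is its probability.

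Put $T_j=\sum_{i>j}p_i$. If $p_1<1/m$, let $k=0$. Otherwise let $k$ be the largest $j\in\{1,\dots,m-1\}$ with $(m-j)p_j\ge T_j$; note that $j=1$ qualifies. Set $\lambda=T_k/(m-k)$ and define two distributions on $m$ points:

$$
R=(p_1,\dots,p_k,\lambda,\dots,\lambda),\qquad
Q=(p_1+\dots+p_{n-m+1},\;p_{n-m+2},\dots,p_n).
$$

These are $R_m(\mathbf p)$ and $Q_m(\mathbf p)$ in [1].

**Theorem** (Cicalese, Gargano and Vaccaro [1, Theorem 1]). *Let $\alpha=1-\frac{1+\ln\ln 2}{\ln 2}=0.08607\ldots$ Then*

$$
H(R)-\alpha\;\le\;\max_{f\in\mathcal F_m}H(f(X))\;\le\;H(R),
\qquad
\min_{f\in\mathcal F_m}H(f(X))=H(Q).
$$

*Moreover, $n-m$ steps of Huffman's algorithm produce an $f$ with $H(f(X))\ge H(R)-\alpha$.*

## 2. Previous proofs and what is new

The proof for the maximum in [1], given in full in the journal version [2], has the following steps.

1. The distribution of $f(X)$ majorizes $\mathbf p$.
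2. Every distribution on $m$ points that majorizes $\mathbf p$ also majorizes $R$. Schur concavity of entropy then gives the upper bound.
3. After Huffman merging, each merged cell has at most twice the mass of the lightest cell.
4. A separate theorem [1, Theorem 2] bounds the entropy of a distribution in terms of the ratio of its largest and smallest masses. It is proved by another majorization argument and a two-variable optimization.
5. That theorem is applied to a renormalized tail of the Huffman distribution. This gives a bound in terms of an auxiliary distribution.
6. A comparison of two cut-off indices shows that $R$ majorizes the auxiliary distribution.

Sason [3] extended the theorem to Rényi entropies, and Ahmadypour and Gohari [4] proved an analogue for Rényi divergences. Both follow this outline, and I know of no earlier proof that departs from it.

Step 4 can be shortened by known methods. It is an instance of Specht's reverse AM–GM inequality [5], and bounds of this kind follow from comparing a convex function with its chord; see Binette [6]. That shortcut leaves the other five steps in place.

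**What is new** is the proof below. It keeps the elementary observation in step 3 and replaces steps 1, 2, 4, 5 and 6 by identity (3), with a two-case check for each bound. It uses no result from [1–6]. Its only analytic inputs are the shape of the function $\log z-z+1$ and, for the minimum, Gibbs' inequality.

Two ingredients are classical. The free parameter in (3) is a Lagrange multiplier, as in water-filling. The constant $\alpha$ is the largest gap between $\log$ and its chord on $[1,2]$, and it also appears in Gallager's bound on Huffman redundancy [7].

## 3. Proof

We assume $p_n>0$. Zero probabilities are treated in §3.5.

Let

$$
\varphi(z)=\log z-z+1,\qquad z_0=1/\ln 2\in(1,2).
$$

Since $\varphi'(z)=z_0/z-1$, the function $\varphi$ increases on $(0,z_0]$ and decreases afterwards. Its maximum is $\varphi(z_0)=\alpha$. Since $\varphi(1)=\varphi(2)=0$, it is nonnegative on $[1,2]$.

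### 3.1 The identity

For $f\in\mathcal F_m$, let $c_i$ be the mass of the cell containing $i$. Summing cell by cell gives

$$
\sum_{i=1}^n\frac{p_i}{c_i}=m,\qquad \sum_{i=1}^n p_i\log\frac1{c_i}=H(f(X)).\tag{1}
$$

Let $w_i=\max(p_i,\lambda)$. For $i\le k$ we have $w_i=p_i$, by the definition of $k$. Also $(m-k-1)p_{k+1}\le T_{k+1}$: this is trivial if $k=m-1$, and otherwise follows from the choice of $k$. Adding $p_{k+1}$ to both sides gives $p_{k+1}\le\lambda$, so $w_i=\lambda$ for $i>k$. Since $T_k=(m-k)\lambda$, it follows that

$$
\sum_{i=1}^n\frac{p_i}{w_i}=m,\qquad \sum_{i=1}^n p_i\log\frac1{w_i}=H(R).\tag{2}
$$

By (1) and (2), for **every** $s>0$,

$$
\boxed{\;H(R)-H(f(X))=\sum_{i=1}^n p_i\,\delta_i,\qquad
\delta_i=\varphi\Big(\frac{s}{w_i}\Big)-\varphi\Big(\frac{s}{c_i}\Big).\;}\tag{3}
$$

Indeed, the logarithmic terms give the left side, and the linear terms contribute $-sm+sm=0$.

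### 3.2 The upper bound

Let $f$ be arbitrary and take $s=\lambda z_0$.

- If $i>k$, then $s/w_i=z_0$ is the maximum point of $\varphi$. So $\delta_i\ge0$.
- If $i\le k$, then $c_i\ge p_i=w_i\ge\lambda$. So $s/c_i\le s/w_i\le z_0$, and $\delta_i\ge0$.

By (3), $H(f(X))\le H(R)$.

### 3.3 The lower bound

Start with $n$ singleton cells and merge the two lightest cells repeatedly until $m$ remain. The following property holds throughout:

$$
\text{every non-singleton cell has at most twice the mass of the lightest cell.}\tag{$*$}
$$

To see this, suppose masses $a\le b$ are merged. Afterwards every cell has mass at least $b$. So the smallest mass has not decreased, and the new cell, of mass $a+b\le2b$, also satisfies $(*)$.

Let $f$ have the resulting cells, and take $s$ to be twice the mass of the lightest one.

- If $c_i\le s$, then $s/c_i\in[1,2]$. So $\varphi(s/c_i)\ge0$, and $\delta_i\le\alpha$.
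- If $c_i>s$, then $i$ is alone in its cell by $(*)$, so $c_i=p_i\le w_i$. Hence $s/w_i\le s/c_i<1$, and $\delta_i\le0$.

By (3), $H(f(X))\ge H(R)-\alpha$.

### 3.4 The minimum

Given $f\in\mathcal F_m$, label its cells so that their masses satisfy $q_1\ge\dots\ge q_m$. Then

$$
H(f(X))=\sum_{i=1}^n p_i\log\frac1{q_{f(i)}}.
$$

In the list $f(1),\dots,f(n)$, keep one occurrence of each of $2,\dots,m$ and change every other entry to $1$. This does not increase the sum, because $q_1$ is largest.

Now sort the list into nondecreasing order. The $p_i$ are nonincreasing and the numbers $\log(1/q_j)$ are nondecreasing, so swapping an out-of-order pair does not increase the sum either.

The list is now $1,\dots,1,2,3,\dots,m$. Therefore

$$
H(f(X))\ge\sum_{j=1}^m Q_j\log\frac1{q_j}\ge H(Q),
$$

where the last step is Gibbs' inequality. The final list is itself a surjection, and it maps $X$ to a variable with distribution $Q$. So the bound is attained.

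### 3.5 Zero probabilities

The formula for the minimum extends to $p_n=0$ by continuity in $\mathbf p$. For the maximum there are two cases.

Suppose $p_{m+1}=0$. Then $k=m-1$ and $R=(p_1,\dots,p_m)$, so $H(f(X))\le H(X)=H(R)$. Each of the $n-m$ Huffman merges involves a cell of mass zero, so the Huffman partition gives equality.

Suppose $p_{m+1}>0$. Then $\lambda>0$, and we restrict the sums in §3.1 to the indices with $p_i>0$. The first sum in (1) becomes the number $m'\le m$ of cells of positive mass. The right side of (3) therefore gains the term $s(m-m')\ge0$, which preserves the upper bound.

In this second case there are initially fewer than $n-m$ cells of mass zero, and each Huffman merge removes one as long as any remain. So the Huffman partition has $m'=m$, and §3.3 applies unchanged. ∎

## 4. By-products

Nothing in this section is needed for the theorem.

**The constant $\alpha$ is optimal.** Let $\mathbf p$ be uniform, so that $w_i=1/m$, and take $s=2/n$ in (3). For any $f$, the ratio $s/c_i$ lies in $\{2,1,\tfrac23,\tfrac12,\dots\}$, where $\varphi\le0$. Hence

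$$
H(R)-\max_{f\in\mathcal F_m}H(f(X))\ge\varphi(2m/n).
$$

With $m=\lfloor nz_0/2\rfloor$ and $n\to\infty$, the right side tends to $\varphi(z_0)=\alpha$.

**Other algorithms.** The lower bound used only $(*)$, so it holds for every partition into $m$ cells with that property. One example, for $p_n>0$, is Graham's greedy rule [8], which places $p_1,p_2,\dots$ in turn into a currently lightest one of $m$ bins. The last item of a non-singleton bin was placed on a load $L$ that is at most the final smallest load. That item is no larger than the earlier items in the bin, so the bin has mass at most $2L$.

**The auxiliary theorem of [1].** The proof above bypasses [1, Theorem 2], but the same calculation proves it. That theorem states that if $p_1/p_n\le\rho$ with $\rho>1$, then

$$
H(X)\ge\log n-\frac{y-1-\ln y}{\ln 2},\qquad y=\frac{\rho\ln\rho}{\rho-1}.
$$

Put $a=(\log\rho)/(\rho-1)$, so that $\varphi(a)=\varphi(\rho a)$ and $\rho a=yz_0$. Take $s=ap_1$. Every $s/p_i$ lies in $[a,\rho a]$, so $\varphi(s/p_i)\ge\varphi(yz_0)$ by concavity. Thus

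$$
\log n-H(X)=\varphi(sn)-\sum_{i=1}^n p_i\,\varphi\Big(\frac s{p_i}\Big)
\le\varphi(z_0)-\varphi(yz_0)=\frac{y-1-\ln y}{\ln 2}.
$$
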